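\documentclass[11pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Plane curves of odd degree and Eisenstein integers]
{Counterexamples to the local-global principle for plane curves of odd degree via Eisenstein integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hirakawa and Shimizu
on non-singular plane curves of odd degree $n \geq 5$ which violate the local-global principle.
The proof rests on unique factorization in the ring of Eisenstein integers
and one application of the Chebotarev density theorem.
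It needs neither prime values of cubic forms nor units and class numbers of cubic fields.
It applies to every odd $n \geq 5$ without distinction of cases,
and it yields examples which can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

By the Hasse-Minkowski theorem,
a quadratic form over $\Q$ has a non-trivial zero as soon as it has one over every completion of $\Q$.
This fails in higher degrees.
A plane curve over $\Q$ is said to \emph{violate the local-global principle}
if it has a point over every completion of $\Q$ but none over $\Q$.
Two classical examples are the cubic $3X^{3}+4Y^{3} = 5Z^{3}$ of Selmer \cite{Selmer}
and the quintic
\[
	(X^{3}+5Y^{3})(X^{2}+XY+Y^{2}) = 17Z^{5}
\]
of Fujiwara \cite{Fujiwara}.
Further examples of odd degree were given by Fujiwara and Sudo \cite{Fujiwara-Sudo}.
Hirakawa and Shimizu developed Fujiwara's example into the following infinite families.

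\begin{theorem}[{\cite[Theorem 1.1]{HS}}] \label{HS_theorem}
For an odd prime number $p$, choose $P \in \{ p, 2p \}$ with $P \not\equiv \pm 1 \pmod{9}$,
and write the fundamental unit of $\Q(P^{1/3})$ as $e_{0}+e_{1}P^{1/3}+e_{2}P^{2/3} > 1$ with $e_{i} \in \Z$.
Put $\iota = 2$ if $p \mid e_{1}$ and $p \nmid e_{2}$, and $\iota = 1$ otherwise.
Suppose that $n \geq 5$ is odd and $p^{\iota} \mid n$.
Then infinitely many tuples $((b_{j}, c_{j}))_{1 \leq j \leq (n-3)/2}$ of pairs of integers
have the property that, for infinitely many $L \in \Z$, the plane curve
\[
	(X^{3}+P^{\iota}Y^{3}) \prod_{j = 1}^{\frac{n-3}{2}} (b_{j}^{2}X^{2}+b_{j}c_{j}XY+c_{j}^{2}Y^{2}) = LZ^{n}
\]
is non-singular and violates the local-global principle.
These curves represent infinitely many isomorphism classes over $\C$.
\end{theorem}

The proof in \cite{HS} is a descent in the cubic field $\Q(P^{1/3})$.
It applies the theorem of Heath-Brown and Moroz \cite{HBM} on prime values of cubic polynomials twice,
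once to find the pairs $(b_{j}, c_{j})$ and once to find $L$.
(A footnote in \cite{HS} points out that class field theory can replace the second application.)
It also needs class number bounds, an analysis of the fundamental unit modulo $p$,
an explicit P\'olya-Vinogradov inequality, and separate computations for small $p$.
Later, Hirakawa \cite{Hirakawa} weakened the hypothesis $p^{\iota} \mid n$ to $p \mid n$
and treated even degrees $n \geq 8$,
again by means of \cite{HBM} and the arithmetic of pure cubic fields.

Such curves also occur in the study of twists $dy^{n} = f(x)$ of superelliptic curves.
Legrand \cite{Legrand} used the Chebotarev density theorem to find twists without rational points,
but his obstruction is a local one.
Watson \cite{Watson} showed under the $abc$ conjecture that many twists violate the local-global principle.
The unconditional results of \cite{Watson} require the ground field to contain a non-trivial $n$-th root of unity,
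which excludes odd $n$ over $\Q$.

In this article, we prove the following theorem directly.

\begin{theorem} \label{main}
Let $n \geq 5$ be an odd integer and $a$ be a positive integer which is not a cube.
Then there is an infinite arithmetic progression of positive integers $c$ with the following property:
for infinitely many prime numbers $l$, the plane curve
\begin{equation} \label{equation}
	(X^{3}+aY^{3}) \prod_{j = 1}^{\frac{n-3}{2}} (X^{2}+jcXY+j^{2}c^{2}Y^{2}) = lZ^{n}
\end{equation}
is non-singular and violates the local-global principle.
Each isomorphism class over $\C$ arises from only finitely many $c$.
\end{theorem}

Theorem \ref{HS_theorem} follows on taking $a = P^{\iota}$, $(b_{j}, c_{j}) = (1, jc)$, and $L = l$.
Indeed, $P^{\iota}$ is not a cube, whichever value $\iota$ has.
Hirakawa's refinement for odd degrees follows in the same way.

The idea is to carry out the descent on one quadratic factor instead of the cubic one.
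Put $\omega = e^{2\pi i/3}$ and take $l \equiv -1 \pmod{3n}$.
At a rational point $[x:y:z]$ with coprime $x, y \in \Z$, the element $x-c\omega y$ of $\Z[\omega]$ is an $n$-th power
up to factors from a finite set which does not depend on $l$.
On the other hand, $l$ has to divide $x^{3}+ay^{3}$,
so that $x/y$ is congruent to the unique cube root $t$ of $-a$ modulo $l$.
We reach a contradiction if all those factors are $n$-th powers modulo $l$ but $t-c\omega$ is not.
In particular, the factors on the left-hand side of \eqref{equation} may have common divisors,
and this is why prime values of cubic forms are not needed.
We find $l$ by the following qualitative form of the Chebotarev density theorem.

\begin{theorem}[{cf.\ \cite[Ch.\ VII, Theorem 13.4]{Neukirch}}] \label{Chebotarev}
Let $\Omega/\Q$ be a finite Galois extension with ring of integers $\mathcal{O}_{\Omega}$,
and let $\sigma \in \mathrm{Gal}(\Omega/\Q)$.
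Then, for infinitely many prime numbers $l$, there is a prime ideal $\mathfrak{L}$ above $l$ such that
$\sigma(u) \equiv u^{l} \pmod{\mathfrak{L}}$ for all $u \in \mathcal{O}_{\Omega}$.
\end{theorem}

In \S2, we show that three conditions on $l$ give a counterexample,
and in \S3 we show that infinitely many $l$ satisfy them.
Theorem \ref{main} is deduced in \S4.
Like that of \cite{HS}, our construction produces explicit equations,
and \S5 lists some of degree $5$, $7$, and $9$.

Several ingredients come from earlier work.
The shape of the equation and the argument for local solubility are those of \cite{Fujiwara,HS},
and Lemma \ref{infinitude} is a shortened form of \cite[Lemma 4.1]{HS}.
We include the proofs.
Descent on a linear factor of a binary form is classical; see \cite{Mourao} for superelliptic curves in general.
The Frobenius element in \S3 is complex conjugation composed with a Kummer automorphism,
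a device familiar from Kolyvagin's choice of auxiliary primes (cf.\ \cite{Gross}).

\section{Construction from power residues of Eisenstein integers}

From now on, $n$ and $a$ are as in Theorem \ref{main}, and $\theta$ is the real root of $T^{3}+a$.
In this section, $c_{1}, \dots, c_{(n-3)/2}$ are distinct non-zero integers, and $c = c_{1}$.
Put
\[
	F(X, Y) = (X^{3}+aY^{3}) \prod_{j = 1}^{\frac{n-3}{2}} (X^{2}+c_{j}XY+c_{j}^{2}Y^{2}),
	\qquad f(T) = F(T, 1).
\]
The roots of $f$ are the cubic irrationals $\theta, \omega\theta, \omega^{2}\theta$
and the quadratic irrationals $c_{j}\omega, c_{j}\omega^{2}$.
They are distinct, so
\[
	D = |f'(c\omega)|^{2}
\]
is a positive integer.

Recall that $\Z[\omega]$ has unique factorization and six units.
A prime number $l \equiv 2 \pmod{3}$ remains prime in $\Z[\omega]$,
and we write $\F_{l^{2}} = \Z[\omega]/l\Z[\omega]$.
For such $l$, cubing is a bijection of $\F_{l}$,
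so there is a unique $t = t_{l} \in \F_{l}$ with $t^{3} = -a$.

\begin{proposition} \label{recipe}
Let $l$ be a prime number such that
\begin{enumerate}
\item $l \equiv -1 \pmod{3an}$, and $l$ divides none of the $c_{j}$,
\item every divisor of $D$ in $\Z[\omega]$, including the units, is an $n$-th power in $\F_{l^{2}}$, and
\item $t-c\omega$ is not an $n$-th power in $\F_{l^{2}}$.
\end{enumerate}
Then the plane curve $C \colon F(X, Y) = lZ^{n}$ is non-singular and violates the local-global principle.
\end{proposition}

A singular point would have $Z = 0$ and would give a repeated linear factor of $F$, so $C$ is non-singular.
The next two lemmas prove the rest.

\begin{lemma}[local solubility]
Under condition {\rm (1)}, the curve $C$ has a point over every completion of $\Q$.
\end{lemma}

\begin{proof}
The point $[\theta : 1 : 0]$ is real. Let $r$ be a prime number.

If $r \equiv 1 \pmod{3}$, then $\Q_{r}$ contains $\omega$, and we have the point $[c\omega : 1 : 0]$.

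If $r \equiv 2 \pmod{3}$ and $r \nmid a$, then $-a = w^{3}$ for some $w \in \Z_{r}$ by Hensel's lemma,
and we have the point $[w : 1 : 0]$.

In the remaining case $r$ divides $3a$, so $-l \in 1+nr\Z_{r}$.
Since $n$ is odd, this group equals $(1+r\Z_{r})^{n}$ (cf.\ \cite[Ch.\ II, \S3]{Serre}), and $-1 = (-1)^{n}$.
Thus $l = w^{n}$ for some $w \in \Z_{r}$, and we have the point $[w : 0 : 1]$.
\end{proof}

Since $n$ is odd, $l \equiv -1 \pmod{n}$ implies $\gcd(n, l-1) = 1$.
Hence, under condition (1),
\begin{equation} \label{rational}
	\text{every element of $\F_{l}$ is an $n$-th power.} \tag{$*$}
\end{equation}

\begin{lemma}[global unsolubility]
Under conditions {\rm (1)}, {\rm (2)}, and {\rm (3)}, the curve $C$ has no point over $\Q$.
\end{lemma}

\begin{proof}
Suppose that $[x : y : z] \in C(\Q)$.
Then $(x, y) \neq (0, 0)$, so we may take $x$ and $y$ to be coprime integers.
Since $lz^{n} = F(x, y)$ is a non-zero integer and $l$ is prime, $z$ is a non-zero integer.

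The prime $l$ of $\Z[\omega]$ divides none of the elements $x-c_{j}\omega^{\pm 1}y$,
for otherwise it would divide both $x$ and $c_{j}y$.
Therefore it divides the remaining factor $x^{3}+ay^{3}$ of $F(x, y)$.
In $\F_{l}$ this gives $x = ty$, and hence $y \neq 0$.
Thus $\alpha = x-c\omega y$ satisfies
\begin{equation} \label{residue}
	t-c\omega = y^{-1}\alpha \quad \text{in $\F_{l^{2}}$}.
\end{equation}

Write $F(X, Y) = (X-c\omega Y)G(X, Y)$ with $G \in \Z[\omega][X, Y]$. Then
\[
	\alpha \, G(x, y) = lz^{n}
	\qquad \text{and} \qquad
	G(x, y) \equiv G(c\omega y, y) = f'(c\omega)y^{n-1} \pmod{\alpha}.
\]
Let $\pi$ be a prime factor of $\alpha$ which does not divide $D$.
As $\gcd(x, y) = 1$, we have $\pi \nmid y$, and so $\pi \nmid G(x, y)$.
As $l$ is prime in $\Z[\omega]$ and $l \nmid \alpha$, we also have $\pi \nmid l$.
Hence the exponent of $\pi$ in $\alpha$ is divisible by $n$.
Consequently, $\alpha$ is a product of an $n$-th power and divisors of $D$.
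By condition (2) and \eqref{rational}, the right-hand side of \eqref{residue} is then an $n$-th power in $\F_{l^{2}}$.
This contradicts condition (3).
\end{proof}

\section{Prime numbers with prescribed power residues}

We keep the notation of \S2.

\begin{proposition} \label{primes}
Suppose that some prime number $q \equiv 2 \pmod{3}$ with $q \nmid an$ divides $c^{3}+a$ exactly once.
Then infinitely many prime numbers $l$ satisfy the three conditions of Proposition \ref{recipe}.
\end{proposition}

We work inside $\C$, write $\zeta_{k} = e^{2\pi i/k}$, and denote complex conjugation by a bar.
Put $\beta = \theta-c\omega$, which divides $c^{3}+a$, and choose $\gamma$ with $\gamma^{n} = \beta$.
Let $S$ be the set of divisors of $D$ in $\Z[\omega]$ which are not divisible by $q$.
It is finite and stable under complex conjugation.
Let $E$ be the number field generated by
\[
	\zeta_{3an}, \quad \theta, \quad \bar{\gamma}, \quad \text{and all $n$-th roots of the elements of $S$}.
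\]

\begin{lemma} \label{Eisenstein}
Under the hypothesis of Proposition \ref{primes}, the polynomial $T^{n}-\beta$ is irreducible over $E$.
\end{lemma}

\begin{proof}
Since $a$ is not a cube, $\Q(\theta, \omega)$ has degree $6$,
and the norm of $\beta$ from this field to $\Q$ is $(c^{3}+a)^{2}$.
Hence some prime ideal $\mathfrak{q}$ of $E$ above $q$ divides $\beta$.
It does not divide $\bar{\beta}$, because $\bar{\beta}-\beta = c\sqrt{-3}$ and $q \nmid 3c$.
It divides no element of $S$, because $q$ is prime in $\Z[\omega]$.
Thus $E$ is obtained from $\Q$ by successively adjoining roots of polynomials $T^{k}-u$,
where $u$ is an algebraic integer and $\mathfrak{q} \nmid ku$.
These polynomials are separable modulo $\mathfrak{q}$, so $\mathfrak{q}$ is unramified over $\Q$.
Therefore $\mathfrak{q}$ divides $c^{3}+a$, and hence $\beta$, exactly once,
and Eisenstein's criterion applies.
\end{proof}

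\begin{proof}[Proof of Proposition \ref{primes}]
Let $\Omega$ be the Galois closure of $E(\gamma)$ over $\Q$.
By Lemma \ref{Eisenstein}, there is $\tau \in \mathrm{Gal}(\Omega/E)$ with $\tau(\gamma) = \zeta_{n}\gamma$.
Define $\sigma \in \mathrm{Gal}(\Omega/\Q)$ by $\sigma(u) = \overline{\tau(u)}$.
Then $\sigma(u) = \bar{u}$ for all $u \in E$.
Since $\sigma(\gamma) = \zeta_{n}^{-1}\bar{\gamma}$ lies in $E$, we have
\[
	\sigma^{2}(\gamma) = \zeta_{n}\gamma.
\]
Take $l$ and $\mathfrak{L}$ as in Theorem \ref{Chebotarev},
discarding the finitely many $l$ which divide $3an(c^{3}+a)\prod_{j} c_{j}$.
We check the three conditions.

(1) We have $\zeta_{3an}^{l} \equiv \sigma(\zeta_{3an}) = \zeta_{3an}^{-1} \pmod{\mathfrak{L}}$.
The $3an$-th roots of unity are distinct modulo $\mathfrak{L}$, so $l \equiv -1 \pmod{3an}$.
In particular, $\F_{l^{2}} = \Z[\omega]/l\Z[\omega]$ is a subfield of $\mathcal{O}_{\Omega}/\mathfrak{L}$.
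It consists of the classes of those $u$ with $\sigma^{2}(u) \equiv u \pmod{\mathfrak{L}}$.

(2) Let $\delta \in S$ and $\eta^{n} = \delta$.
Both $\eta$ and $\bar{\eta}$ lie in $E$, so $\sigma^{2}(\eta) = \eta$.
Hence $\delta$ is an $n$-th power in $\F_{l^{2}}$.
So is $q$, by \eqref{rational}.
This suffices, since every divisor of $D$ is a power of $q$ times an element of $S$.

(3) Since $\sigma(\theta) = \theta$, the class of $\theta$ lies in $\F_{l}$, and so equals $t$.
Thus the roots of $T^{n}-(t-c\omega)$ are the classes of the numbers $\zeta_{n}^{k}\gamma$.
They are non-zero because $l \nmid c^{3}+a$.
The automorphism $\sigma^{2}$ multiplies each $\zeta_{n}^{k}\gamma$ by $\zeta_{n} \not\equiv 1 \pmod{\mathfrak{L}}$,
so none of these roots lies in $\F_{l^{2}}$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The integer $3an-1$ has a prime factor $q \equiv 2 \pmod{3}$, and $q \nmid an$.
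The order $q(q-1)$ of $(\Z/q^{2}\Z)^{\times}$ is prime to $3$, so the congruence
\[
	c^{3} \equiv q-a \pmod{q^{2}}
\]
defines one residue class modulo $q^{2}$.
Let $c$ be any positive integer in this class, and put $c_{j} = jc$.
Then $q$ divides $c^{3}+a$ exactly once.
By Propositions \ref{primes} and \ref{recipe},
the curve \eqref{equation} is non-singular and violates the local-global principle for infinitely many prime numbers $l$.
The last assertion is the following lemma.
\end{proof}

\begin{lemma} \label{infinitude}
Let $C$ be a non-singular plane curve of degree $n$ over $\C$.
There are only finitely many positive integers $c$
such that \eqref{equation} is isomorphic to $C$ for some $l$.
\end{lemma}

\begin{proof}
The genus $(n-1)(n-2)/2$ of $C$ is at least $2$,
so $\mathrm{Aut}(C)$ is finite by Schwarz's theorem (cf.\ \cite[\S V.1]{Farkas-Kra}).
For each subgroup $H$ of $\mathrm{Aut}(C)$ with $C/H \simeq \mathbb{P}^{1}$,
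take the cross-ratios of all quadruples of distinct branch points of $C \to C/H$.
Together they form a finite set $R$.

On the curve \eqref{equation}, the map $[X : Y : Z] \mapsto [X : Y]$
is the quotient by the group generated by $Z \mapsto \zeta_{n}Z$,
and its branch points are the roots of $f$.
If this curve is isomorphic to $C$,
then the cross-ratio of $(\theta, \omega\theta, \omega^{2}\theta, c\omega)$ lies in $R$.
This cross-ratio determines $c$.
\end{proof}

\section{Examples}

The conditions of Proposition \ref{recipe} are easy to test.
For $l \equiv -1 \pmod{3an}$, an element $u \in \F_{l^{2}}^{\times}$ is an $n$-th power
if and only if $u^{(l^{2}-1)/n} = 1$, that is, $u^{(l+1)/n} \in \F_{l}$.
By Proposition \ref{primes}, testing the prime numbers in turn
produces any desired number of counterexamples for each $c$ chosen in \S4.

A direct computation gives
\[
	D = 3c^{2}(c^{3}+a)^{2} \prod_{j \geq 2} (c-c_{j})^{2}(c^{2}+cc_{j}+c_{j}^{2}).
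\]
If $D$ has no prime factor congruent to $1$ modulo $3$, then condition (2) follows from condition (1).
Indeed, every divisor $\delta$ of $D$ is then a product of a unit, a power of $\sqrt{-3}$, and a rational integer.
Hence $\delta^{6} \in \Z$, while $6$ divides $(l+1)/n$.
This is the case in the three examples below, so only one power has to be computed in each.

\subsection{Degree 5}
Take $a = 5$ and $c_{1} = 1$, so that $D = 2^{2} \cdot 3^{3}$.
For $l = 449 = 6 \cdot 75-1$, we have $t = 18$ and
\[
	(18-\omega)^{90} = (182+47\omega)^{3} = 298+335\omega \notin \F_{449}.
\]
By Proposition \ref{recipe}, the following curve violates the local-global principle:
\[
	(X^{3}+5Y^{3})(X^{2}+XY+Y^{2}) = 449Z^{5}.
\]

\subsection{Degree 7}
Take $a = 7$ and $(c_{1}, c_{2}) = (-1, 1)$, so that $D = 2^{4} \cdot 3^{3}$.
For $l = 293 = 2 \cdot 147-1$, we have $t = 112$ and
\[
	(112+\omega)^{42} = (54+80\omega)^{3} = 86+283\omega \notin \F_{293}.
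\]
This gives the counterexample
\[
	(X^{3}+7Y^{3})(X^{2}-XY+Y^{2})(X^{2}+XY+Y^{2}) = 293Z^{7}.
\]

\subsection{Degree 9}
Take $a = 9$ and $(c_{1}, c_{2}, c_{3}) = (1, -1, -2)$, so that $D = 2^{4} \cdot 3^{4} \cdot 5^{2}$.
For $l = 971 = 4 \cdot 243-1$, we have $t = 113$ and
\[
	(113-\omega)^{108} = (155+160\omega)^{3} = 872+864\omega \notin \F_{971}.
\]
This gives the counterexample
\[
	(X^{3}+9Y^{3})(X^{2}+XY+Y^{2})(X^{2}-XY+Y^{2})(X^{2}-2XY+4Y^{2}) = 971Z^{9}.
\]

\end{document}
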